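\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\df}{\stackrel{{\rm def}}{=}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}[section]

\title{Dirty Paper with an Unknown Phase:\\
The Capacity of a Phase-Blind Cognitive Radio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that knows an interfering signal can remove its effect
by dirty-paper coding, provided that it also knows the phase with
which the interference arrives. We consider a transmitter that must
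use one code for all values of this phase. We determine the capacity
exactly when ${\sf INR}\leq 1+{\sf SNR}$, and to within one bit
otherwise. In the first regime the optimal strategy is to retransmit
the {\em complex conjugate} of the interference, in a basis selected
by the message. Up to one bit, half of the interference-free rate
survives however strong the interference is, although Costa's scheme
does no better than treating the interference as noise. The same
device shows that the two-user multi-antenna broadcast channel
generically has exactly $4/3$ degrees of freedom when the transmitter
knows the magnitudes of the gains and none of their phases.
\end{abstract}

\section{Introduction}

A cognitive radio that has learned the signal of a licensed (primary)
user can put this knowledge to work \cite{DMT}. Jovi\v{c}i\'{c} and
Viswanath \cite{JV} found the best way of doing so when the
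interference it causes is weak. The radio spends a carefully tuned
share of its power on retransmitting the primary signal, and
superimposes its own codeword. The converse reveals the primary signal
to the secondary receiver. Their secondary link is protected by Costa
precoding \cite{Costa}, so the cognitive transmitter must know the
complex gain from the primary transmitter to the secondary receiver.
It is at neither end of that link, and the phase of the gain changes
whenever a terminal moves by a fraction of a wavelength.

This leads to the following question, raised by Grover and Sahai
\cite{GS}:

{\em How fast can a transmitter communicate in the presence of
Gaussian interference when}
\begin{itemize}
\item[(i)] {\em it knows the interfering sequence and the strength
with which it is received, but}
\item[(ii)] {\em its code must be reliable for every value of the
phase with which it is received?}
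\end{itemize}

We call such a transmitter {\em phase-blind}. We write ${\sf SNR}$ and
${\sf INR}$ for the received signal-to-noise and interference-to-noise
ratios.

The problem is a compound channel with transmitter side-information,
for which general bounds were given in \cite{MDT}. Upper bounds
showing that phase uncertainty is costly appear in \cite{GS} and, for
more general uncertainty, in \cite{KS}. Much less is known about
achievability. When the interference comes from a finite list, one can
precode for each candidate in turn \cite{KELW,RS17}, but the share of
each candidate vanishes as the list grows. For a phase that is uniform
and independent across symbols, Rini and Shamai \cite{RS14} found the
capacity to within $5.5$ bits when the interfering sequence is {\em
real}, so that one real dimension is free of interference from the
start. For complex interference we know of no earlier scheme whose
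rate is unbounded as ${\sf SNR}={\sf INR}\to\infty$.

Our main result is the exact capacity in the regime ${\sf INR}\leq
1+{\sf SNR}$. In this regime the whole circle of phases turns out to
be no worse than two opposite phases. For stronger interference we
determine the capacity to within one bit; its exact value there
remains open.

To prove the main result we use a power split that resembles that of \cite{JV}
but serves a different purpose. The transmitter again retransmits the primary
signal, but for the benefit of its own receiver, and it conjugates the
signal first. Since
\[
e^{j\theta}s+\bar s=2e^{j\theta/2}\re(e^{j\theta/2}s),
\]
the interference is then confined to one real dimension, whatever
$\theta$ may be. The basis in which the conjugate is taken depends on
the message, so the power spent on retransmission also carries
information. This second step is what makes the scheme exactly
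optimal. Signals that are not circularly symmetric were used to align
interference, with known phases, in \cite{CJW}.

Furthermore, we show that the one-bit characterization persists when
the phase changes from symbol to symbol, and we find the degrees of
freedom of the two-user broadcast channel with a phase-blind
multi-antenna transmitter.

Section~\ref{sec:model} describes the channel and
Section~\ref{sec:main} states the main result. Its proof occupies
Section~\ref{sec:proof}, which ends with the high-interference regime.
Section~\ref{sec:system} treats time-varying phases and the broadcast
channel.

\section{The Channel Model and Problem Statement}\label{sec:model}

\subsection{The phase-blind channel}
Over a block of $n$ symbols the secondary receiver observes
\[
\widetilde Y=h\widetilde X+g e^{j\theta}\widetilde S+\widetilde Z
\in\mathbb{C}^n .
\]
The primary signal $\widetilde S\sim\CN(0,\widetilde Q\Id)$ and the
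noise $\widetilde Z\sim\CN(0,N\Id)$ are independent of each other and
of the message. The transmitter knows $\widetilde S$ non-causally and
obeys $\|\widetilde X\|^2\leq n\widetilde P$. The magnitudes $h,g>0$
are known to all. The phase $\theta\in[0,2\pi)$ is constant over the
block and is unknown.\footnote{We omit the block length from the
notation for vectors. The entrywise conjugate of $s$ is $\bar s$, and
$U^*$ is the conjugate transpose of $U$. Logarithms are natural, so
one bit is $\log 2$.}

\subsection{Transformation to standard form}
Dividing by $\sqrt N$ and rescaling the signals gives the equivalent
channel
\begin{equation}\label{channel}
Y=X+e^{j\theta}S+Z,\qquad S\sim\CN(0,Q\Id),\quad Z\sim\CN(0,\Id),
\quad\|X\|^2\leq nP,
\end{equation}
where $P=h^2\widetilde P/N={\sf SNR}$ and $Q=g^2\widetilde Q/N={\sf
INR}$. We assume that $P,Q>0$.

\subsection{Coding on the phase-blind channel}

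\begin{defn}[Phase-blind code]
A phase-blind code of rate $R$ and length $n$ consists of a message
set $\mathcal M=\{1,\ldots,\lceil e^{nR}\rceil\}$, an encoder
$\mathcal M\times\mathbb{C}^n\to\{x:\|x\|^2\leq nP\}$ that maps
$(m,S)$ to $X$, and a decoder $\mathbb{C}^n\to\mathcal M$. Neither map
depends on $\theta$.
\end{defn}

Let $P_e^{(n)}(\theta)$ be the probability of error at phase $\theta$,
averaged over a uniform message, the interference and the noise.

\begin{defn}[Achievability and capacity]
A rate $R$ is achievable if some sequence of phase-blind codes of rate
$R$ has $\sup_\theta P_e^{(n)}(\theta)\to0$. The capacity $C(P,Q)$ is
the supremum of the achievable rates.
\end{defn}

\section{The Main Result}\label{sec:main}

Define
\begin{equation}\label{Cbar}
\overline C(P,Q)\df
\begin{cases}
\log\left(1+\dfrac{P}{1+Q}\right), & Q\leq 1,\\[3mm]
\log\dfrac{P+Q+1}{2\sqrt Q}, & 1\leq Q\leq P+1,\\[3mm]
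\dfrac12\log(1+P), & Q\geq P+1 .
\end{cases}
\end{equation}
Our main result covers every channel in which the interference is no
stronger than the signal and the noise together.

\begin{thm}\label{thm:main}
If $Q\leq P+1$, the capacity of the phase-blind channel is
\[
C(P,Q)=\overline C(P,Q).
\]
\end{thm}

The proof shows that the capacity is unchanged if the receiver is told
$\theta$, or if the circle is replaced by any subset containing two
opposite phases.

As an example, take ${\sf SNR}={\sf INR}=20$ dB. A known phase allows
$6.66$ bits per symbol, and treating the interference as noise gives
$0.99$ bits. The phase-blind capacity is $3.33$ bits.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{The forward part}\label{sec:forward}

For an $n\times n$ unitary matrix $U$, let
\[
J_U(s)\df U\,\overline{U^*s}.
\]
This map conjugates the coordinates of $s$ in the basis formed by the
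columns of $U$. It is an orthogonal map of
$\mathbb{C}^n=\mathbb{R}^{2n}$, so it preserves white Gaussian laws.

\begin{lemma}\label{lem:fold}
Let $c,\theta\in\mathbb{R}$, $s\in\mathbb{C}^n$ and
$s'=e^{j\theta/2}U^*s$. Then
\[
e^{j\theta}s+cJ_U(s)=e^{j\theta/2}U\big[(1+c)\re s'+j(1-c)\im s'\big].
\]
\end{lemma}
\pf We have $e^{j\theta}s=e^{j\theta/2}Us'$ and
$J_U(s)=e^{j\theta/2}U\overline{s'}$. \done

We analyze the resulting channel with slightly more general parameters
than are needed at present. Fix $w,D>0$ and $p\geq0$, and put
$c=\sqrt{p/D}$. Let $G\sim\CN(0,w\Id)$, $E\sim\CN(0,D\Id)$,
$Z\sim\CN(0,\Id)$ and a Haar-distributed unitary matrix $U$ be
independent, and let
\begin{equation}\label{test}
Y=G+e^{j\theta}E+cJ_U(E)+Z .
\end{equation}
Set $v_\pm\df1+(1\pm c)^2D=1+D+p\pm2\sqrt{pD}$, so that
\begin{equation}\label{Delta}
v_+v_-=\Delta(p,D)\df(p+1-D)^2+4D .
\end{equation}
By Lemma~\ref{lem:fold}, the density of $Y$ given $(G,U)$ is
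\begin{equation}\label{W}
W_\theta(y|G,U)=\frac{1}{\pi^n(v_+v_-)^{n/2}}
\exp\left(-\frac{\|\re z\|^2}{v_+}-\frac{\|\im z\|^2}{v_-}\right),
\quad z=e^{-j\theta/2}U^*(y-G).
\end{equation}
The unconditional density $q(y)\df\expect[W_\theta(y|G,U)]$ does not
depend on $\theta$, because $e^{j\theta/2}U$ is again Haar
distributed.

\begin{lemma}\label{lem:density}
Let
\[
I_0=I_0(w,p,D)\df\log\frac{w+p+D+1}{\sqrt{\Delta(p,D)}}.
\]
For every $\delta>0$, the probability that $W_\theta(Y|G,U)\leq
e^{n(I_0-\delta)}q(Y)$ does not depend on $\theta$ and decays
exponentially in $n$.
\end{lemma}
\pf See Appendix~\ref{app:density}.
\medskip

Now take $D=Q$, $0\leq p<P$, $0<w<P-p$ and $R<I_0-\delta$. Let
$\Phi_n=\{2\pi k/n:0\leq k<n\}$. We use the following random code.
\begin{itemize}
\item {\em Codebook:} For each message $m$, draw $A_m\sim\CN(0,w\Id)$
and a Haar unitary matrix $U_m$, all independently.
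\item {\em Encoder:} Send
\begin{equation}\label{scheme}
X=A_m+\sqrt{\frac pQ}\,J_{U_m}(S),
\end{equation}
unless this vector violates the power constraint, in which case send
$0$.
\item {\em Decoder:} Say that $m$ {\em passes} if
$W_\phi(Y|A_m,U_m)>e^{n(I_0-\delta)}q(Y)$ for some $\phi\in\Phi_n$. If
exactly one message passes, output it. Otherwise output $1$.
\end{itemize}

Suppose first that $\theta\in\Phi_n$, and average over the codebook.
The vector in (\ref{scheme}) is $\CN(0,(w+p)\Id)$, so it violates the
constraint with exponentially small probability. At this cost we may
assume that it is always sent. The output then has the form
(\ref{test}), with $(G,U,E)=(A_m,U_m,S)$. By Lemma~\ref{lem:density},
the true message fails to pass with exponentially small probability.

For $m'\neq m$, the pair $(A_{m'},U_{m'})$ is independent of $Y$.
Markov's inequality gives, for every $y$ and $\phi$,
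\begin{equation}\label{markov}
\prob\left(W_\phi(y|A_{m'},U_{m'})>e^{n(I_0-\delta)}q(y)\right)
\leq e^{-n(I_0-\delta)}.
\end{equation}
So some wrong message passes with probability at most
$ne^{nR}e^{-n(I_0-\delta)}$. The ensemble average of
$\sum_{\theta\in\Phi_n}P^{(n)}_e(\theta)$ therefore tends to zero, and
we fix a sequence of codebooks for which this sum does too.

For a general $\theta$, let $\phi\in\Phi_n$ be the nearest grid point
on the circle. For any encoder, the relative entropy between the laws
of $(m,S,Y)$ at $\theta$ and at $\phi$ is
\[
|e^{j\theta}-e^{j\phi}|^2\,\expect\|S\|^2\leq\pi^2Q/n .
\]
Pinsker's inequality gives $P_e^{(n)}(\theta)\leq
P_e^{(n)}(\phi)+\pi\sqrt{Q/(2n)}$. Hence $R$ is achievable.

Letting $\delta\to0$ and $w\to P-p$, and using continuity at $p=P$, we
obtain
\[
C(P,Q)\geq\max_{0\leq p\leq P}\ \log\frac{P+Q+1}{\sqrt{(p+1-Q)^2+4Q}}.
\]
When $Q\leq P+1$, the choice
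\begin{equation}\label{pstar}
p^*=\max(Q-1,0)
\end{equation}
is feasible. It makes the denominator equal to $1+Q$ if $Q\leq1$ and
to $2\sqrt Q$ if $Q\geq1$. Thus $C(P,Q)\geq\overline C(P,Q)$.

\subsection{The converse part}

\subsubsection{Proof outline}
We relax the problem twice. We require reliability only at $\theta=0$
and $\theta=\pi$, and we let a genie give the receiver part of the
primary signal. (The genie of \cite{JV} gives all of it, which here
would yield only $\log(1+P)$.)

The ingredients of this half of the proof are known. Pairing two
phases is the argument of Grover and Sahai \cite{GS}, to whom, as far
as we know, the middle branch of (\ref{Cbar}) is due as an upper
bound. The coupling of the noises is from \cite{KELW}, where an
expression of the form (\ref{Cbar}) appears as a rate achievable for
two receivers. Revealing part of the interference is used in
\cite{RS14,RS17}. We give the argument in full because the exact
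constants matter.

\subsubsection{The genie-aided pair of receivers}

\begin{lemma}\label{lem:converse}
For all $P$ and $Q$ we have $C(P,Q)\leq\overline C(P,Q)$, even if the
decoder knows $\theta$.
\end{lemma}
\pf Let $Q_0=\min(Q,P+1)$. Write $S=S_0+S_1$, where
$S_0\sim\CN(0,Q_0\Id)$ and $S_1\sim\CN(0,(Q-Q_0)\Id)$ are independent.
For $\nu\in(0,1]$, let $Z_0\sim\CN(0,\nu\Id)$ and
$Z_1\sim\CN(0,(1-\nu)\Id)$ be independent of each other and of
$(m,S_0,S_1)$. Put
\[
Y_\pm\df(X+Z_0)\pm(S_0+Z_1).
\]
Then $Y_++S_1$ and $Y_--S_1$ are valid channel outputs at $\theta=0$
and $\theta=\pi$. Since $S_1$ is independent of $m$, Fano's inequality
gives, for an achievable $R$ and some $\epsilon_n\to0$,
\begin{equation}\label{fano}
\begin{split}
2n(R-\epsilon_n)&\leq I(m;Y_+|S_1)+I(m;Y_-|S_1)\\
&\leq h(Y_+)+h(Y_-)-h(Y_+,Y_-|m,S_1).
\end{split}
\end{equation}
By the parallelogram law,
$\expect\|Y_+\|^2+\expect\|Y_-\|^2\leq2n(P+Q_0+1)$. The Gaussian
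maximum-entropy bound and the concavity of the logarithm then give
\begin{equation}\label{upper}
h(Y_+)+h(Y_-)\leq2n\log\big(\pi e(P+Q_0+1)\big).
\end{equation}
Also,
\begin{align}
h(Y_+,Y_-|m,S_1)&\stackrel{(a)}{=}n\log4+h(S_0+Z_1,\,X+Z_0\,|\,m,S_1)
\nonumber\\
&\stackrel{(b)}{\geq}n\log4+h(S_0+Z_1)+h(X+Z_0\,|\,m,S_0,S_1,Z_1)
\nonumber\\
&\stackrel{(c)}{=}n\log\big(4(\pi e)^2\nu(Q_0+1-\nu)\big).\label{lower}
\end{align}
Here $(a)$ holds because $(x,y)\mapsto(x+y,x-y)$ has real Jacobian $4$
on $\mathbb{C}^2$. Step $(b)$ uses the chain rule, the independence of
$S_0+Z_1$ from $(m,S_1)$, and further conditioning. Step $(c)$ holds
because $X$ is a function of $(m,S_0,S_1)$.

Combining (\ref{fano})--(\ref{lower}), we get
\[
R\leq\log\frac{P+Q_0+1}{2\sqrt{\nu(Q_0+1-\nu)}}.
\]
Choose $\nu=(1+Q)/2$ if $Q\leq1$, and $\nu=1$ otherwise. This gives
the three branches of (\ref{Cbar}). \done

Lemma~\ref{lem:converse} and Section~\ref{sec:forward} together prove
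Theorem~\ref{thm:main}.

\subsection{The high-interference regime}

When $Q>P+1$, the transmitter cannot afford the power (\ref{pstar}).
It can instead quantize $S$ to distortion $D$, handle the quantized
part by binning, and conjugate only the quantization error.

\begin{lemma}\label{lem:binning}
For all $0\leq p\leq P$ and $0<D\leq Q$,
\[
C(P,Q)\geq\log\frac{P+Q+1}{\sqrt{\Delta(p,D)}}-\log\frac QD .
\]
\end{lemma}
\pf See Appendix~\ref{app:binning}.

\begin{thm}\label{thm:high}
If $Q>P+1$, then
\[
\frac12\log(1+P)-\log\frac{2Q}{P+Q+1}\ \leq\ C(P,Q)\ \leq\
\frac12\log(1+P).
\]
The two bounds differ by less than one bit.
\end{thm}
\noindent{\em Proof of achievability:} Take $p=P$ and $D=P+1$ in
Lemma~\ref{lem:binning}, so that $\Delta=4(P+1)$.

\noindent{\em Proof of converse:} This is Lemma~\ref{lem:converse}.
\done

\section{System-level Considerations}\label{sec:system}

\subsection{Properties of the optimal scheme}

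\subsubsection{Comparison with Costa precoding}
The standard lower bound for this kind of channel is
$\inf_\theta I(T;Y)-I(T;S)$, for a single-letter auxiliary variable
$T$ \cite{MDT}. Proposition~\ref{prop:proper} shows that no jointly
circularly symmetric Gaussian choice of $(T,X,S)$ improves on treating
the interference as noise. This includes Costa's choice with any
inflation factor. At $Q=P$ all these rates are below one bit, while
the capacity exceeds $\frac12\log P$.

\subsubsection{Sensitivity to the magnitude}
The scheme needs no phase, but it does need an accurate magnitude.
Suppose that $Q\geq1$, that $p=p^*$, and that the true amplitude of
the interference is $1+\eta$ times the nominal one. The computation in
Lemma~\ref{lem:fold} then gives $v_-=1+(1+\eta-c)^2Q$, with
$c=\sqrt{1-1/Q}$. The clean dimensions stay near the noise level only
if $|\eta|$ is of order $1/\sqrt Q$ or less.

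\subsection{Extension to a time-varying phase}

Suppose now that $Y_i=X_i+e^{j\Theta_i}S_i+Z_i$ for $i=1,\ldots,n$.
The random sequence $\Theta$ is independent of $(m,S,Z)$, and only the
receiver observes it. Let $C_\Theta$ be the capacity when the
probability of error is also averaged over $\Theta$. Call the phase
process {\em symmetric} if $(e^{j\Theta_i})_i$ and
$(-e^{j\Theta_i})_i$ have the same law. Independent uniform phases are
an example.

\begin{thm}\label{thm:fading}
For every phase process, and all $0\leq p\leq P$ and $0<D\leq Q$,
\begin{equation}\label{Rfast}
C_\Theta\geq\widetilde R(p,D)\df
\frac12\log\frac{(P+Q+1)^2-4pD}{\Delta(p,D)}-\log\frac QD .
\end{equation}
For every symmetric phase process and all $P$ and $Q$,
\[
\overline C(P,Q)-\log2\leq C_\Theta\leq\overline C(P,Q).
\]
\end{thm}
\pf See Appendix~\ref{app:fading}.
\medskip

For $Q\leq1$ we have $\widetilde R(0,Q)=\overline C$, so the upper
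bound is exact. For $1\leq Q\leq P+1$,
\[
\widetilde R(Q-1,Q)=\overline C(P,Q)
+\frac12\log\left(1-\frac{4Q(Q-1)}{(P+Q+1)^2}\right),
\]
so the gap vanishes as $Q/P\to0$. The encoder that achieves this rate
sends $X_i=A_{m,i}+c\bar S_i$. Apart from enforcing the power
constraint, it uses only the current sample of the interference.

\subsection{Broadcasting without phase feedback}

Consider a transmitter with $M\geq2$ antennas and total power $P$ that
sends independent messages to two single-antenna receivers:
\[
Y_k=\sum_{i=1}^M a_{ki}e^{j\theta_{ki}}X_i+Z_k,\qquad k=1,2 .
\]
Here $X_i$ is the signal of antenna $i$, and the noises have unit
variance. The magnitudes $a_{ki}>0$ are known to all. The phases are
constant and each receiver knows its own. The encoder does not know
them, and the probability of error must vanish uniformly over all
their values. A pair $(d_1,d_2)$ is in the degrees-of-freedom region
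if there are achievable rates with $R_k/\log P\to d_k$ as
$P\to\infty$.

If the gains have bounded densities given the transmitter's knowledge,
the total degrees of freedom collapse to one. This was conjectured in
\cite{LSW} and proved in \cite{DJ}. If the gains come from a finite
generic list, there is no collapse \cite{GJW,MA}, but the codes depend
on the list. Phase uncertainty is covered by neither result, since a
circle is infinite but has zero area.

\begin{thm}\label{thm:bc}
If the vectors $a_1=(a_{1i})_i$ and $a_2=(a_{2i})_i$ are not
proportional, then for every $M\geq2$ the degrees-of-freedom region is
\[
\{(d_1,d_2):\ d_1,d_2\geq0,\quad 2d_1+d_2\leq2,\quad d_1+2d_2\leq2\}.
\]
In particular, the total is $4/3$.
\end{thm}
\pf See Appendix~\ref{app:bc}.
\medskip

Thus antennas that share their data can obtain a multiplexing gain
without any phase feedback.

\appendix

\section{Proof of Lemma~\ref{lem:density}}\label{app:density}

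Put $G'=e^{-j\theta/2}U^*G$, $E'=e^{j\theta/2}U^*E$ and
$Z'=e^{-j\theta/2}U^*Z$. Given $U$, the triple $(G',E',Z')$ has the
law of $(G,E,Z)$, so it is independent of $U$. By
Lemma~\ref{lem:fold},
\[
Y=e^{j\theta/2}U(G'+V),\qquad V\df(1+c)\re E'+j(1-c)\im E'+Z'.
\]
The entries of $\re V$ and $\im V$ are independent centered Gaussians
with variances $v_+/2$ and $v_-/2$, respectively. Hence, by (\ref{W}),
\begin{equation}\label{logW}
\log W_\theta(Y|G,U)=-n\log\pi-\frac n2\log\Delta-\Gamma_0,
\end{equation}
where $\Gamma_0=\|\re V\|^2/v_++\|\im V\|^2/v_-$ has the Gamma$(n,1)$
law. Similarly,
\[
\|Y\|^2=\|G'+V\|^2=(w+v_+)\Gamma_1+(w+v_-)\Gamma_2,
\]
where $\Gamma_1$ and $\Gamma_2$ are independent Gamma$(n/2,1)$
variables. The mean of $\|Y\|^2$ is $n\sigma^2$, where $\sigma^2\df
w+p+D+1$.

Let $f$ be the density of $\|Y\|^2$. For $n\geq2$, the variable
$\Gamma_1$ is distributed as a unit exponential variable plus an
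independent one, so its density is at most $1$. Since $w+v_+\geq1$, it
follows that $f\leq1$.

Because $U$ is Haar distributed, $q(y)$ depends only on $\|y\|$. The
ball of squared radius $u$ in $\mathbb{C}^n$ has volume $\pi^nu^n/n!$.
Therefore
\begin{equation}\label{qbound}
q(y)=\frac{(n-1)!\,f(\|y\|^2)}{\pi^n\|y\|^{2(n-1)}}
\leq\frac{(n-1)!}{\pi^n\|y\|^{2(n-1)}}.
\end{equation}
The ratio $W_\theta(Y|G,U)/q(Y)$ is thus a fixed function of $(G',V)$,
and its law does not depend on $\theta$.

By the Chernoff bound for Gamma variables, we have $\Gamma_0\leq
n(1+\delta/3)$ and $\|Y\|^2\geq n\sigma^2e^{-\delta/3}$ outside an
event of exponentially small probability. When both hold,
(\ref{logW}), (\ref{qbound}) and $\log(n-1)!=n\log n-n+O(\log n)$ give
\[
\log\frac{W_\theta(Y|G,U)}{q(Y)}\geq
n\left(\log\sigma^2-\frac12\log\Delta-\frac{2\delta}3\right)-O(\log n).
\]
This exceeds $n(I_0-\delta)$ for large $n$. \done

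\section{Proof of Lemma~\ref{lem:binning}}\label{app:binning}

The case $D=Q$ was proved in Section~\ref{sec:forward}, so let $D<Q$.
By continuity we may assume that $p<P$. Fix $0<P_A<P-p$ and
$R'>\log(Q/D)$, and put
\[
L=\lceil e^{nR'}\rceil,\qquad c=\sqrt{p/D},\qquad w=P_A+Q-D .
\]
Let $W_\phi$, $q$ and $I_0$ be those of Section~\ref{sec:forward} for
the parameters $(w,p,D)$, and let $R+R'<I_0-\delta$. Write $\gamma_D$
for the density of $\CN(0,D\Id)$.

\begin{itemize}
\item {\em Codebook:} For each $m$, independently draw
$A_m\sim\CN(0,P_A\Id)$, a Haar unitary matrix $U_m$, and vectors $\hat
S_{m1},\ldots,\hat S_{mL}\sim\CN(0,(Q-D)\Id)$.
\item {\em Encoder:} Choose $\ell$ with probability proportional to
$\gamma_D(S-\hat S_{m\ell})$. This is the likelihood encoder of
\cite{SCP}. With $E=S-\hat S_{m\ell}$, send $X=A_m+cJ_{U_m}(E)$, or
$0$ if this violates the power constraint.
\item {\em Decoder:} Say that $m$ passes if
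$W_\phi(Y|A_m+e^{j\phi}\hat S_{m\ell},U_m)>e^{n(I_0-\delta)}q(Y)$ for
some $\ell$ and some $\phi\in\Phi_n$. Then decide as before.
\end{itemize}

We compare the actual experiment with an ideal one. In the ideal
experiment, $\ell$ is uniform and $E\sim\CN(0,D\Id)$, independently of
each other, of $m$ and of the codebook, and $S\df\hat S_{m\ell}+E$.
The conditional law of $(\ell,X,Y)$ given the codebook, $m$ and $S$ is
the same in both experiments. Their total variation distance is
therefore
\[
\frac12\,\expect\int\Big|\frac1L\sum_{\ell=1}^L
\gamma_D(s-\hat S_{m\ell})-\gamma_Q(s)\Big|\,ds ,
\]
which is exponentially small by Lemma~\ref{lem:soft}.

Consider the ideal experiment with $\theta\in\Phi_n$. The vector
$A_m+cJ_{U_m}(E)$ is $\CN(0,(P_A+p)\Id)$, so at an exponentially small
cost we may assume that it is always sent. The output then has the
form (\ref{test}), with $G=A_m+e^{j\theta}\hat
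S_{m\ell}\sim\CN(0,w\Id)$. By Lemma~\ref{lem:density}, the true
message fails to pass with exponentially small probability. As in
(\ref{markov}), some wrong message passes with probability at most
$nLe^{nR}e^{-n(I_0-\delta)}$.

The average of $\sum_{\theta\in\Phi_n}P_e^{(n)}(\theta)$ in the actual
experiment thus tends to zero. We generate the choice of $\ell$ from a
uniform random seed, and fix the seed along with the codebook. This
yields a deterministic code. Pinsker's inequality extends its
reliability to all $\theta$, as in Section~\ref{sec:forward}. Finally,
let $\delta\to0$, $R'\to\log(Q/D)$ and $P_A\to P-p$, so that
$w+p+D+1\to P+Q+1$. \done

\section{Proof of Theorem~\ref{thm:fading}}\label{app:fading}

\subsection{The achievability}
Use the encoder of Appendix~\ref{app:binning} with every $U_m=\Id$. If
$D=Q$, take $L=1$ and $\hat S_{m1}=0$. Condition on
$\Theta=(\theta_1,\ldots,\theta_n)$ and consider the ideal experiment.
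The candidates $G_{m\ell}\df(A_{m,i}+e^{j\theta_i}\hat S_{m\ell,i})_i$
are known to the receiver, and each is $\CN(0,w\Id)$. Applying
Lemma~\ref{lem:fold} to each coordinate gives
\[
e^{-j\theta_i/2}Y_i=e^{-j\theta_i/2}G_{m\ell,i}+V_i ,
\]
where the $V_i$ are i.i.d.\ and independent of $G_{m\ell}$. Their real
and imaginary parts are independent Gaussians with variances $v_+/2$
and $v_-/2$.

This is a pair of parallel real Gaussian channels with Gaussian
inputs. The information density between $G_{m\ell}$ and $Y$ is a sum
of $n$ i.i.d.\ terms. Their law does not depend on the phases, and
their mean is
\[
I_1=\frac12\log\frac{(w+v_+)(w+v_-)}{v_+v_-}
=\frac12\log\frac{(w+p+D+1)^2-4pD}{\Delta(p,D)}.
\]
Let a message pass if one of its candidates has information density
above $n(I_1-\delta)$. By the law of large numbers, the true message
passes with probability tending to one. By Markov's inequality, some
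wrong message passes with probability at most
$Le^{nR}e^{-n(I_1-\delta)}$. Neither estimate depends on the phases.
Averaging over $\Theta$, fixing the code and taking limits as in
Appendix~\ref{app:binning} proves (\ref{Rfast}).

\subsection{The converse}
In the proof of Lemma~\ref{lem:converse}, multiply $S_0$ and $S_1$
entrywise by $e^{j\Theta_i}$, and condition every entropy and mutual
information on $\Theta$. The two outputs now correspond to the gain
sequences $(e^{j\Theta_i})_i$ and $(-e^{j\Theta_i})_i$. These have the
same law, so Fano's inequality applies to both. Given $\Theta$, the
rotated vectors are still independent, white and independent of $m$,
and together with $m$ they determine $X$. Hence
(\ref{fano})--(\ref{lower}) are unchanged, and $C_\Theta\leq\overline
C$.

\subsection{The gap}
For $Q\leq1$ we have $\widetilde R(0,Q)=\overline C$. Let $Q\geq1$ and
write $B=P+1$. For $1\leq D\leq\min(Q,B)$ and $p=D-1$, we have
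$\Delta=4D$ and
\[
e^{2\widetilde R}=\frac{D\left[(B+Q)^2-4D(D-1)\right]}{4Q^2}.
\]
It suffices to find $D$ with $e^{2\widetilde R}\geq\frac14e^{2\overline C}$.
\begin{itemize}
\item If $Q\leq B$, take $D=\max(1,Q/2)$. Then $4D(D-1)\leq
Q^2\leq(B+Q)^2/4$, so $e^{2\widetilde
R}\geq\frac38\cdot\frac{(B+Q)^2}{4Q}=\frac38e^{2\overline C}$.
\item If $B\leq Q\leq2B$, take $D=\max(1,B/2)$. Then $4D(D-1)\leq
B^2$, so $e^{2\widetilde R}\geq B(Q^2+2QB)/(8Q^2)\geq
B/4=\frac14e^{2\overline C}$.
\item If $Q\geq2B$, take $D=B$. Then $(B+Q)^2-4B^2\geq Q^2$, so again
$e^{2\widetilde R}\geq B/4$. \done
\end{itemize}

\section{Proof of Theorem~\ref{thm:bc}}\label{app:bc}

\subsection{The achievability}
The points $(1,0)$ and $(0,1)$ are achieved with one antenna. By
time-sharing, it remains to achieve $(2/3,2/3)$. We use Alamouti's
code \cite{Alamouti} with its minus sign removed, arranged in the
three-slot pattern of blind interference alignment \cite{GWJ}.

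Number the antennas so that $\lambda\df a_{11}a_{22}$ and $\mu\df
a_{12}a_{21}$ differ, and use only the first two. To send the symbols
$u_1,u_2$ to receiver $1$ and $s_1,s_2$ to receiver $2$, transmit in
three slots
\[
\begin{bmatrix}a_{22}u_1\\ a_{21}\bar u_2\end{bmatrix},\qquad
\begin{bmatrix}a_{12}s_1\\ a_{11}\bar s_2\end{bmatrix},\qquad
\begin{bmatrix}a_{22}u_2+a_{12}s_2\\ a_{21}\bar u_1+a_{11}\bar s_1\end{bmatrix}.
\]
With $t_i=e^{j\theta_{1i}}$, receiver $1$ observes
\begin{align*}
y_1&=\lambda t_1u_1+\mu t_2\bar u_2+z_1,\\
y_2&=a_{11}a_{12}(t_1s_1+t_2\bar s_2)+z_2,\\
y_3&=\lambda t_1u_2+\mu t_2\bar u_1+a_{11}a_{12}(t_1s_2+t_2\bar s_1)+z_3 .
\end{align*}
Since $|t_1|=|t_2|=1$, the unwanted symbols cancel in $t_1t_2\bar
y_3-y_2$:
\[
\begin{bmatrix}y_1\\ t_1t_2\bar y_3-y_2\end{bmatrix}
=\begin{bmatrix}\lambda&\mu\\ \mu&\lambda\end{bmatrix}
\begin{bmatrix}t_1u_1\\ t_2\bar u_2\end{bmatrix}
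+\begin{bmatrix}z_1\\ t_1t_2\bar z_3-z_2\end{bmatrix}.
\]
The matrix has determinant $\lambda^2-\mu^2\neq0$. After inverting it,
the receiver sees each of $u_1$ and $u_2$ in circularly symmetric
Gaussian noise whose variance depends only on $\lambda$ and $\mu$.
Receiver $2$ proceeds in the same way, with the first two slots
exchanged.

Each of the four symbol streams can carry an ordinary Gaussian-channel
code whose power is a fixed fraction of $P$. Its probability of error
does not depend on the phases. Each user obtains the rate $\frac23\log
P-O(1)$.

\subsection{The converse}
For $M=2$ this is the compound-channel bound of \cite{WSK}. The
additional observation is that two copies of a receiver suffice for
every $M$.

Set the phases of receiver $1$ to zero. Let $\rho=\max_i
a_{1i}/a_{2i}$, and choose $\psi_i$ with $\cos\psi_i=a_{1i}/(\rho
a_{2i})$. Let $Y_+$ and $Y_-$ be the outputs of receiver $2$ at the
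phases $(\psi_i)_i$ and $(-\psi_i)_i$. Take the three noises
$Z_1,Z_+,Z_-$ to be independent. Since $a_{1i}=\frac\rho2
a_{2i}(e^{j\psi_i}+e^{-j\psi_i})$,
\begin{equation}\label{span}
Y_1-\tfrac\rho2(Y_++Y_-)=Z_1-\tfrac\rho2(Z_++Z_-).
\end{equation}
Let $X$ be the whole input block. By Fano's inequality,
\begin{align*}
2n(R_2-\epsilon_n)&\leq\sum_\pm\big[I(X;Y_\pm)-I(X;Y_\pm|m_2)\big]\\
&\stackrel{(a)}{\leq}2n\log(1+\|a_2\|^2P)-I(X;Y_+,Y_-|m_2),\\
n(R_1-\epsilon_n)&\leq I(X;Y_+,Y_-|m_2)+I(X;Y_1|Y_+,Y_-,m_2)\\
&\stackrel{(b)}{\leq}I(X;Y_+,Y_-|m_2)+n\log(1+\rho^2/2).
\end{align*}
Step $(a)$ uses the power constraint and the independence of $Y_+$ and
$Y_-$ given $X$. Step $(b)$ holds because the last mutual information
equals $h(Y_1|Y_+,Y_-,m_2)-h(Z_1)$, and the first of these entropies
is at most that of (\ref{span}). Adding the two bounds gives
\[
R_1+2R_2\leq2\log(1+\|a_2\|^2P)+\log(1+\rho^2/2).
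\]
Hence $d_1+2d_2\leq2$. Exchanging the users gives the other
inequality. \done

\section{Supporting results}

The first result is the Gaussian case of the soft-covering lemma
\cite{Wyner,HV}. We include the standard proof.

\begin{lemma}\label{lem:soft}
Let $0<D<Q$, $R'>\log(Q/D)$ and $L=\lceil e^{nR'}\rceil$. If $\hat
S_1,\ldots,\hat S_L$ are i.i.d.\ $\CN(0,(Q-D)\Id)$, then
$\expect\int|L^{-1}\sum_\ell\gamma_D(s-\hat S_\ell)-\gamma_Q(s)|\,ds$
decays exponentially in $n$.
\end{lemma}
\pf Choose $\log(Q/D)<R''<R'$ and put $\tau=e^{nR''}$. For fixed $s$,
the variables $r_\ell(s)=\gamma_D(s-\hat S_\ell)/\gamma_Q(s)$ are
i.i.d.\ with mean one. The truncated variable
$r_\ell1\{r_\ell\leq\tau\}$ has variance at most $\tau$. Hence
\[
\expect\Big|\frac1L\sum_\ell r_\ell(s)-1\Big|
\leq\sqrt{\tau/L}+2\,\expect\big[r_1(s)1\{r_1(s)>\tau\}\big].
\]
Integrating against $\gamma_Q$ bounds the quantity in the lemma by
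$\sqrt{\tau/L}+2\,\prob(r_1(S)>\tau)$. Here $S=\hat S_1+E$, with
$E\sim\CN(0,D\Id)$ independent of $\hat S_1$. Now
\[
\log r_1(S)=n\log(Q/D)-\|E\|^2/D+\|S\|^2/Q,
\]
and both $\|E\|^2/D$ and $\|S\|^2/Q$ have the Gamma$(n,1)$ law. The
Chernoff bound completes the proof. \done

\begin{prop}\label{prop:proper}
Let $(T,X,S)$ be jointly circularly symmetric Gaussian, where $X$ and
$S$ are scalars with $\expect|X|^2\leq P$ and $\expect|S|^2=Q$. Let
$Y_\theta=X+e^{j\theta}S+Z$, with $Z\sim\CN(0,1)$ independent of
$(T,X,S)$. Then
\[
\inf_\theta I(T;Y_\theta)-I(T;S)\leq\log\left(1+\frac P{1+Q}\right).
\]
\end{prop}
\pf Let $D={\rm Var}(S|T)\leq Q$. We may assume that $D>0$, and then
$I(T;S)=\log(Q/D)$. Let $\kappa$ be the coefficient of $S$ in the
linear regression of $X$ on $(S,T)$. Then
\[
{\rm Var}(Y_\theta|T)\geq1+D|1+\kappa e^{-j\theta}|^2 .
\]
The function $z\mapsto\log(1+D|1+z|^2)$ is subharmonic, so the average
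of $\log{\rm Var}(Y_\theta|T)$ over uniform $\theta$ is at least
$\log(1+D)$. By Jensen's inequality, the average of $\log{\rm
Var}(Y_\theta)$ is at most $\log(P+Q+1)$. The average of
$I(T;Y_\theta)-I(T;S)$ is therefore at most
\[
\log\frac{(P+Q+1)D}{Q(1+D)}.
\]
This is increasing in $D$, and at $D=Q$ it equals the claimed bound.
\done

\begin{thebibliography}{99}

\bibitem{Alamouti} S.~M. Alamouti, ``A simple transmit diversity
technique for wireless communications,'' {\em IEEE J. Sel. Areas
Commun.}, vol.~16, 1998.

\bibitem{CJW} V.~R. Cadambe, S.~A. Jafar and C.~Wang, ``Interference
alignment with asymmetric complex signaling: Settling the
H{\o}st-Madsen--Nosratinia conjecture,'' {\em IEEE Trans. Inf.
Theory}, vol.~56, 2010.

\bibitem{Costa} M.~H.~M. Costa, ``Writing on dirty paper,'' {\em IEEE
Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under
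channel uncertainty: Settling conjectures on the collapse of degrees
of freedom under finite precision CSIT,'' {\em IEEE Trans. Inf.
Theory}, vol.~62, 2016.

\bibitem{DMT} N.~Devroye, P.~Mitran and V.~Tarokh, ``Achievable rates
in cognitive radio channels,'' {\em IEEE Trans. Inf. Theory},
vol.~52, 2006.

\bibitem{GJW} T.~Gou, S.~A. Jafar and C.~Wang, ``On the degrees of
freedom of finite state compound wireless networks,'' {\em IEEE Trans.
Inf. Theory}, vol.~57, 2011.

\bibitem{GWJ} T.~Gou, C.~Wang and S.~A. Jafar, ``Aiming perfectly in
the dark: Blind interference alignment through staggered antenna
switching,'' {\em IEEE Trans. Signal Process.}, vol.~59, 2011.

\bibitem{GS} P.~Grover and A.~Sahai, ``On the need for knowledge of
the phase in exploiting known primary transmissions,'' in {\em Proc.
IEEE DySPAN}, 2007.

\bibitem{HV} T.~S. Han and S.~Verd\'u, ``Approximation theory of
output statistics,'' {\em IEEE Trans. Inf. Theory}, vol.~39, 1993.

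\bibitem{JV} A.~Jovi\v{c}i\'{c} and P.~Viswanath, ``Cognitive radio:
An information-theoretic perspective,'' {\em IEEE Trans. Inf. Theory},
vol.~55, 2009.

\bibitem{KS} D.~T.~H. Kao and A.~Sabharwal, ``An upper bound on the
capacity of vector dirty paper with unknown spin and stretch,''
arXiv:1305.3934, 2013.

\bibitem{KELW} A.~Khisti, U.~Erez, A.~Lapidoth and G.~W. Wornell,
``Carbon copying onto dirty paper,'' {\em IEEE Trans. Inf. Theory},
vol.~53, 2007.

\bibitem{LSW} A.~Lapidoth, S.~Shamai and M.~Wigger, ``On the capacity
of fading MIMO broadcast channels with imperfect transmitter
side-information,'' in {\em Proc. Allerton Conf.}, 2005.

\bibitem{MA} M.~A. Maddah-Ali, ``On the degrees of freedom of the
compound MISO broadcast channels with finite states,'' in {\em Proc.
IEEE ISIT}, 2010.

\bibitem{MDT} P.~Mitran, N.~Devroye and V.~Tarokh, ``On compound
channels with side information at the transmitter,'' {\em IEEE Trans.
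Inf. Theory}, vol.~52, 2006.

\bibitem{RS14} S.~Rini and S.~Shamai, ``The impact of phase fading on
the dirty paper channel,'' arXiv:1401.4236, 2014.

\bibitem{RS17} S.~Rini and S.~Shamai, ``On the capacity of the carbon
copy onto dirty paper channel,'' arXiv:1707.02398, 2017.

\bibitem{SCP} E.~C. Song, P.~Cuff and H.~V. Poor, ``The likelihood
encoder for lossy compression,'' {\em IEEE Trans. Inf. Theory},
vol.~62, 2016.

\bibitem{WSK} H.~Weingarten, S.~Shamai and G.~Kramer, ``On the
compound MIMO broadcast channel,'' in {\em Proc. Information Theory
and Applications Workshop}, 2007.

\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent
random variables,'' {\em IEEE Trans. Inf. Theory}, vol.~21, 1975.

\end{thebibliography}

\end{document}
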